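\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Rl}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The mass of ALF manifolds as an infimum.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minerbe's positive mass theorems for ALF manifolds, including rigidity and the independence of the mass from the model at infinity. No harmonic function or harmonic spinor is constructed. The mass is an infimum of nonnegative energies over compactly supported perturbations, because the Laplace and Dirac operators have dense range in $L^2$.
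\end{abstract}

\maketitle

\section*{Introduction.}

The mass of an asymptotically Euclidean manifold \cite{ADM} is a flux through large spheres, and the positive mass theorem \cite{SY,Wit} gives it a sign when the scalar curvature is nonnegative. Witten's argument rewrites this flux as the energy of a harmonic spinor with a prescribed value at infinity. The identity itself is short. Most of the work goes into producing the spinor and controlling its decay \cite{PT,Bart}, and this work depends on the geometry at infinity.

This note is about ALF manifolds, such as the Euclidean Schwarzschild and Taub-NUT spaces, whose end looks like a bundle of circles of fixed length over a Euclidean space. V. Minerbe \cite{Min} attached two masses to them and proved a positive mass theorem for each. Our purpose is to prove his theorems without solving any partial differential equation.

Fix $m\geq3$ and a principal $\Sph^1$-bundle $\pi=(x_1,\dots,x_m)$ over the exterior of a ball in $\Rl^m$, with total space $\XX$, and put $r=\abs{x}$. Let $T$ generate the circle action, with a flow of period $L$, and let $\eta$ be an invariant one-form with $\eta(T)=1$. The associated \emph{model} is
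$$
h=dx_1^2+\dots+dx_m^2+\eta^2 .
$$
A smooth, complete, connected Riemannian manifold $(M^{m+1},g)$ is \emph{ALF with model $h$} if the complement of a compact set $K$ is identified with $\XX$, so that the sets $B_R=K\cup\{r\leq R\}$ are compact, and if for some $\tau>\frac{m-2}{2}$,
\begin{equation}\label{decay}
g-h=\OO(r^{-\tau}),\qquad \nabla^hg=\OO(r^{-\tau-1}),\qquad d\eta=\OO(r^{-\tau-1}).
\end{equation}
The Gauss-Bonnet mass $\mu^{GB}_{g,h}$ and the Dirac mass $\mu^D_{g,h}$ of \cite{Min} are the limits, as $R\to\infty$, of
\begin{align*}
\mu^{GB}(R)&=-\frac1{\omega_mL}\int_{\partial B_R}*_h\Big(\Div_hg+d\Tr_hg-\frac12\,d\big(g(T,T)\big)\Big),\\
\mu^{D}(R)&=-\frac1{\omega_mL}\int_{\partial B_R}*_h\big(\Div_hg+d\Tr_hg\big).
\end{align*}
Here $\omega_m=\vol\Sph^{m-1}$, and $\Div_hg=-\sum_a(\nabla^h_{E_a}g)(E_a,\cdot)$ in an $h$-orthonormal frame $(E_a)$.

\begin{thm}\label{thmGB}
Let $(M^{m+1},g)$ be an oriented ALF manifold with $\Ric\geq0$. Then the limit $\mu^{GB}_{g,h}$ exists in $[0,+\infty]$ and does not depend on the model $h$. It is zero if and only if $(M,g)$ is isometric to a flat product $\Rl^m\times\Sph^1$.
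\end{thm}

For the second statement the bundle is a product and $\eta=dt$. A spin structure is called \emph{trivial at infinity} if the frame $(\partial_{x_1},\dots,\partial_{x_m},\partial_t)$ lifts to it.

\begin{thm}\label{thmD}
Let $(M^{m+1},g)$ be a spin ALF manifold with model $dx^2+dt^2$, whose spin structure is trivial at infinity, and assume $\Scal\geq0$. Then the limit $\mu^{D}_{g,h}$ exists in $[0,+\infty]$ and does not depend on the model $h$. It is zero if and only if $(M,g)$ is isometric to a flat product $\Rl^m\times\Sph^1$.
\end{thm}

These statements contain the two main theorems of \cite{Min}. There $\tau=m-2$, one more derivative of $g$ and of $d\eta$ is assumed to decay, and independence from $h$ is obtained when $\Ric$, respectively $\Scal$, is integrable.

Here is the argument for the sign of $\mu^{GB}$. The mass is a sum of $m$ fluxes $Q_k$, one for each coordinate $x_k$, up to normalization. If a function $u$ \emph{equals} $x_k$ near infinity, the Bochner formula gives
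$$
Q_k=\int_M\big(\abs{\nabla du}^2+\Ric(du,du)\big)-\int_M(\Delta u)^2 .
$$
There is no nonzero $L^2$ harmonic function, so $\Delta(C_c^\infty)$ is dense in $L^2$. Changing $u$ on compact sets therefore makes the last integral as small as we like, and it does not affect $Q_k$. Hence $Q_k\geq0$. Rigidity follows by applying Hardy's inequality to a minimizing sequence.

Let us compare this with earlier work. The Bochner formula was applied to harmonic coordinates on asymptotically Euclidean manifolds in \cite{Bart}. To build such coordinates on ALF manifolds, \cite{Min} develops a Fredholm theory in weighted spaces, based on Fourier series along the fibers and spherical harmonics on the base. Pointwise decay then comes from Moser iteration, and the boundary terms created by the correction have to be estimated. The same theory is used in \cite{DS}. All of it is replaced here by Lemmas \ref{dense} and \ref{parallel}. Positive mass theorems for fibered ends under other hypotheses can be found in \cite{Dai1,BCH,LSZ,CLSZ,DS,KW}.

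For spinors, a lighter way to the exact solution is known: one solves the Dirac equation in a completion of $C_c^\infty$, controlled by a weighted Poincar\'e inequality \cite{BC}. Our use of Hardy's inequality is borrowed from that method, but we need it only for rigidity. Closer still is the recent paper of X. Dai \cite{Dai2} on negative mass. It defines a capacity by minimizing the squared Dirac norm, with a dual problem involving $L^2$ harmonic spinors. The spinor half of Lemma \ref{dense} is the unobstructed case of this duality, and we do not claim it as new. These spinor arguments do not apply as they stand to $d+d^*$ when $\Ric\geq0$, since the Taub-NUT space carries an $L^2$ harmonic two-form \cite{HHM}. We avoid this by staying among exact one-forms. The vanishing results behind Lemma \ref{dense} are classical \cite{Yau,GL}.

The expansion in Lemma \ref{leading} is Minerbe's. The invariance of the mass rests, as in \cite{Bart,Min}, on an exact form that drops out of the flux; see also \cite{KW} for $\mu^D$. Our comparison of two models is shorter, because it only requires integrating the differentials of one set of coordinates along the fibers of the other. Everything is proved below, apart from textbook facts: the Ricci identity, the Lichnerowicz formula, the formula for the spin connection, interior elliptic regularity, the Poincar\'e inequality on a compact domain, and the description of complete flat manifolds as quotients of Euclidean space.

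Section 1 describes the geometry of the end, and section 2 contains the two analytic lemmas. The theorems are proved in section 3, and section 4 looks at two examples. Unless $h$ is indicated, connections, norms and integrals refer to $g$. We write $d^*\alpha=-\Tr\nabla\alpha$ for a one-form $\alpha$, and $\Delta=d^*d$ on functions.

\section{The geometry of an ALF end.}

Let $(\theta^1,\dots,\theta^{m+1})=(dx_1,\dots,dx_m,\eta)$. This coframe is $h$-orthonormal, and its dual frame $(E_a)$ has $E_{m+1}=T$. We have $h([E_a,E_b],E_c)=-d\theta^c(E_a,E_b)$. The only $d\theta^c$ that may be nonzero is $d\eta$, and $\iota_Td\eta=0$ by invariance. The Koszul formula thus gives
\begin{equation}\label{model}
\nabla^hE_a=\OO(r^{-\tau-1}),\qquad \nabla^h_{E_a}E_a=0\quad\text{for each }a .
\end{equation}
The tensor $\Gamma=\nabla-\nabla^h$ satisfies
\begin{equation}\label{Gamma}
2g(\Gamma(X,Y),Z)=(\nabla^h_Xg)(Y,Z)+(\nabla^h_Yg)(X,Z)-(\nabla^h_Zg)(X,Y),
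\end{equation}
so $\nabla E_a$ and $\nabla\theta^a$ are $\OO(r^{-\tau-1})$ as well.

We denote by $\partial_r$ the $h$-gradient of $r$ and call its integral curves \emph{rays}. They are the horizontal lifts of the Euclidean rays. Along them the measure of $h$ splits as $r^{m-1}dr\,d\sigma$, where $d\sigma$ is a fixed measure of total mass $\omega_mL$. The outward flux of a one-form $\zeta$ is written
$$
\Phi_R(\zeta)=\int_{\partial B_R}*\,\zeta .
$$
The condition $\tau>\frac{m-2}2$ has two consequences. First, $r^{-\tau-1}$ is square integrable near infinity. Second, $\Phi_R(\zeta)\to0$ when $\zeta=\OO(r^{-2\tau-1})$. For the same reason, if $\zeta=\OO(r^{-\tau-1})$, replacing $*$ by $*_h$ changes $\Phi_R(\zeta)$ by $o(1)$. The sign $\equiv$ will mean equality up to $\OO(r^{-2\tau-1})$.

\begin{lem}\label{volume}
For $p\in M$, the ratio $d_g(p,\cdot)/r$ tends to $1$ at infinity, and the geodesic ball of center $p$ and radius $\rho$ has volume asymptotic to $\omega_mL\rho^m/m$. If the holonomy of $g$ is trivial, then $(M,g)$ is the product of $\Rl^m$ with a circle of length $L$.
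\end{lem}

\begin{proof}
Since $\abs{dr}\to1$ and $\abs{\partial_r}\to1$, the distance to $p$ is at least $(1-o(1))r$ and, following a ray, at most $(1+o(1))r$. The volume of balls then follows from $\vol B_R\sim\omega_mLR^m/m$. A complete manifold with trivial holonomy is a quotient of $\Rl^{m+1}$ by a discrete group of translations, hence the product of $\Rl^{m+1-l}$ with a flat $l$-torus. The volume growth forces $l=1$ and gives the length of the circle.
\end{proof}

\begin{lem}\label{twomodels}
Let $h'$ be a second model for $(M,g)$, with its own fibration, and take $\tau$ to be the smaller of the two exponents. Then $L'=L$, $r'/r\to1$, and there is a constant matrix $A\in O(m)\times O(1)$ such that
$$
\theta'^a=\sum_bA_{ab}\,\theta^b+\OO(r^{-\tau}).
$$
\end{lem}

\begin{proof}
Lemma \ref{volume} gives $L'=L$ and $r'/r\to1$. The matrix $F_{ab}=\theta'^a(E_b)$ therefore satisfies $dF=\OO(r^{-\tau-1})$. Any two points of $\{r\geq R\}$ can be joined by two pieces of rays and a path of length $\OO(R)$ in $\partial B_R$: lift an arc of great circle horizontally, then move along a fiber. So the oscillation of $F$ on $\{r\geq R\}$ is $\OO(R^{-\tau})$, and $F=A+\OO(r^{-\tau})$ for a constant matrix $A$. It is orthogonal because both coframes are asymptotically $g$-orthonormal. For $k\leq m$, the exact form $\theta'^k=dx'_k$ has zero integral on any distant fiber of $\pi$. This integral tends to $LA_{k,m+1}$, so $A_{k,m+1}=0$.
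\end{proof}

\section{Analysis with compact supports.}

\subsection{Dense ranges.}

When $M$ is spin, $\Sigma M$ denotes the complex spinor bundle and $D$ the Dirac operator. We use the conventions of \cite{LM}, so that $X\cdot X\cdot=-\abs{X}^2$ and $D^2=\nabla^*\nabla+\frac14\Scal$.

\begin{lem}\label{dense}
On an ALF manifold, $\Delta(C_c^\infty(M))$ is dense in $L^2(M)$. If $M$ is spin and $\Scal\geq0$, then $D(C_c^\infty(\Sigma M))$ is dense in $L^2(\Sigma M)$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(M)$ with $\chi=1$ on $B_R$ and $\abs{d\chi}\leq c/R$. A function $f\in L^2$ orthogonal to $\Delta(C_c^\infty)$ is weakly harmonic, hence smooth, and an integration by parts gives
$$
\int_{B_R}\abs{df}^2\leq\int_M\abs{d(\chi f)}^2=\int_M\abs{d\chi}^2f^2\leq\frac{c^2}{R^2}\norm{f}_{L^2}^2 .
$$
Likewise, a spinor $\phi\in L^2$ orthogonal to $D(C_c^\infty)$ is smooth with $D\phi=0$, and
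$$
\int_{B_R}\abs{\nabla\phi}^2\leq\int_M\abs{D(\chi\phi)}^2=\int_M\abs{d\chi}^2\abs{\phi}^2\leq\frac{c^2}{R^2}\norm{\phi}_{L^2}^2 .
$$
Letting $R\to\infty$ shows that $f$ and $\abs\phi$ are constant. They vanish because the volume is infinite.
\end{proof}

\subsection{Parallel limits.}

The next lemma is used only when the mass is zero.

\begin{lem}\label{parallel}
Let $s_1,\dots,s_N$ be smooth sections of a Euclidean or Hermitian bundle with a metric connection over an ALF manifold. Assume that $\nabla s_i\in L^2$, that $\langle s_i,s_l\rangle\to\delta_{il}$ at infinity, and that
$$
\inf_{\xi\in C_c^\infty}\norm{\nabla(s_i+\xi)}_{L^2}=0\quad\text{for each }i .
$$
Then the bundle has $N$ linearly independent parallel sections.
\end{lem}

\begin{proof}
Fix a large $R_0$ and put $U=\{r\geq R_0\}$. If $\xi$ is a smooth section with compact support in $M$, an integration by parts along a ray gives
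$$
(m-2)\int_{R_0}^\infty\abs\xi^2r^{m-3}dr\leq2\int_{R_0}^\infty\abs\xi\abs{\nabla_{\partial_r}\xi}r^{m-2}dr,
$$
where the nonpositive boundary term at $R_0$ has been dropped. Applying the Cauchy-Schwarz inequality and integrating over the rays, we get Hardy's inequality
$$
\norm{\xi/r}_{L^2(U)}\leq c\norm{\nabla\xi}_{L^2(U)} .
$$

Fix $i$ and choose $\phi_j=s_i+\xi_j$, with $\xi_j\in C_c^\infty$ and $\norm{\nabla\phi_j}_{L^2}\to0$. Then $\nabla\xi_j$ is bounded in $L^2$, so $\xi_j/r$ is bounded in $L^2(U)$. For $R>R_0$, the sequence $\phi_j$ is thus bounded in $L^2(B_R\cap U)$. The Poincar\'e inequality on the connected domain $B_R$, applied to $\abs{\phi_j}$, shows that it is bounded in $L^2(B_R)$, hence in $H^1(B_R)$. A subsequence converges weakly in $H^1_{loc}$ to a section $\sigma_i$. This section is parallel, and $(\sigma_i-s_i)/r\in L^2(U)$.

If $\sum c_i\sigma_i=0$, then $r^{-1}\sum c_is_i\in L^2(U)$. But $\abs{\sum c_is_i}^2$ tends to $\sum\abs{c_i}^2$ and $r^{-1}\notin L^2(U)$, so all the $c_i$ vanish.
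\end{proof}

\section{The two masses.}

\subsection{Preliminary computations.}

To a one-form $\alpha$, with dual vector field $\alpha^\sharp$, we associate the one-form
$$
\zeta_\alpha=\nabla_{\alpha^\sharp}\alpha+(d^*\alpha)\,\alpha ,
$$
which is quadratic in $\alpha$. In a $g$-orthonormal frame, the Ricci identity gives
\begin{equation}\label{bochner}
-d^*\zeta_\alpha=\Ric(\alpha,\alpha)+\sum_{a,b}\nabla_a\alpha_b\,\nabla_b\alpha_a-(d^*\alpha)^2 .
\end{equation}

\begin{lem}\label{leading}
For each $c$,
\begin{equation}\label{expansion}
\zeta_{\theta^c}\equiv-\Big(\Div_hg+\frac12d\Tr_hg\Big)(E_c)\,\theta^c-\frac12\,d\big(g(E_c,E_c)\big).
\end{equation}
Consequently,
$$
\sum_{k=1}^m\Phi_R(\zeta_{\theta^k})=\omega_mL\,\mu^{GB}(R)+o(1),\qquad
\sum_{a=1}^{m+1}\Phi_R(\zeta_{\theta^a})=\omega_mL\,\mu^{D}(R)+o(1).
$$
\end{lem}

\begin{proof}
As $\nabla\theta^c=\OO(r^{-\tau-1})$, we may contract with $h$ instead of $g$:
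$$
\zeta_{\theta^c}\equiv\nabla_{E_c}\theta^c-\sum_a(\nabla_{E_a}\theta^c)(E_a)\,\theta^c .
$$
By (\ref{model}), the right-hand side vanishes when $\nabla$ is replaced by $\nabla^h$. Hence
$$
\zeta_{\theta^c}\equiv-g(\Gamma(E_c,\cdot),E_c)+\sum_ag(\Gamma(E_a,E_a),E_c)\,\theta^c .
$$
By (\ref{Gamma}), the sum over $a$ is the first term of (\ref{expansion}), and
$$
2g(\Gamma(E_c,\cdot),E_c)=(\nabla^hg)(E_c,E_c)\equiv d\big(g(E_c,E_c)\big),
$$
since $h(\nabla^hE_c,E_c)=0$. This proves (\ref{expansion}). Summing over all $c$ gives $-\Div_hg-d\Tr_hg$, whence the formula for $\mu^D(R)$. The term $c=m+1$ is $-\frac12d(g(T,T))$ plus a multiple of $\eta$, and $\eta(\partial_r)=0$. Removing it gives the formula for $\mu^{GB}(R)$.
\end{proof}

\begin{lem}\label{stable}
Let $\alpha$ and $\alpha'$ be bounded one-forms defined near infinity. If $\alpha'-\alpha=\OO(r^{-\tau})$ and if $\nabla\alpha$ and $\nabla\alpha'$ are $\OO(r^{-\tau-1})$, then $\Phi_R(\zeta_{\alpha'})-\Phi_R(\zeta_\alpha)\to0$.
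\end{lem}

\begin{proof}
Put $\beta=\alpha'-\alpha$. Every term in which $\beta$ appears undifferentiated is $\OO(r^{-2\tau-1})$, so
$$
\zeta_{\alpha'}-\zeta_\alpha\equiv\nabla_{\alpha^\sharp}\beta+(d^*\beta)\,\alpha\equiv-d^*(\alpha\wedge\beta).
$$
The Hodge star of the last form is exact, so its integral over $\partial B_R$ is zero.
\end{proof}

\subsection{The case of nonnegative Ricci curvature.}

Let $(M,g)$ be as in Theorem \ref{thmGB}. Using a cutoff, we regard $x_1,\dots,x_m$ as smooth functions on $M$, unchanged near infinity.

\begin{thm}\label{infGB}
The limit $\mu^{GB}_{g,h}$ exists, and
\begin{equation}\label{formulaGB}
\omega_mL\,\mu^{GB}_{g,h}=\sum_{k=1}^m\ \inf_{u\in x_k+C_c^\infty}\int_M\big(\abs{\nabla du}^2+\Ric(du,du)\big).
\end{equation}
In particular it is nonnegative. If it vanishes, $(M,g)$ is a flat product $\Rl^m\times\Sph^1$.
\end{thm}

\begin{proof}
Let $u\in x_k+C_c^\infty$. Near infinity $du=\theta^k$, so $\nabla du$ and $\Delta u$ are in $L^2$. Integrate (\ref{bochner}) over $B_R$, with $\alpha=du$. Since $\Ric\geq0$, monotone convergence shows that $Q_k=\lim\Phi_R(\zeta_{\theta^k})$ exists in $(-\infty,+\infty]$ and that
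$$
Q_k+\norm{\Delta u}_{L^2}^2=\int_M\big(\abs{\nabla du}^2+\Ric(du,du)\big).
$$
The quantity $Q_k$ does not depend on $u$. By Lemma \ref{dense}, $-\Delta x_k$ lies in the closure of $\Delta(C_c^\infty)$, so the infimum of $\norm{\Delta u}_{L^2}$ is zero. Hence $Q_k$ is the infimum of the right-hand side, and Lemma \ref{leading} gives (\ref{formulaGB}).

If the mass vanishes, so does each infimum. Lemma \ref{parallel}, applied to $dx_1,\dots,dx_m$, provides independent parallel one-forms $\sigma_1,\dots,\sigma_m$. Together with $*(\sigma_1\wedge\dots\wedge\sigma_m)$ they form a parallel coframe, and Lemma \ref{volume} applies.
\end{proof}

\begin{rem*}
The mass is the trace of a quadratic form $\mathcal Q_{g,h}$ on the span of $E_1,\dots,E_m$, which is also shown to be nonnegative in \cite{Min}. Its value on $E_k$ is the normalized flux at infinity of the right-hand side of (\ref{expansion}), that is $Q_k/(\omega_mL)$. A rotation of the coordinates turns any unit vector into $E_1$, so the proof above gives $\mathcal Q_{g,h}\geq0$ too.
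\end{rem*}

\begin{prop}\label{invGB}
If $h'$ is another model for $(M,g)$, then $\mu^{GB}_{g,h'}=\mu^{GB}_{g,h}$.
\end{prop}

\begin{proof}
Put $\zeta'=\sum_{k\leq m}\zeta_{dx'_k}$. By (\ref{bochner}), $-d^*\zeta'$ is the sum of a nonnegative function and an integrable one. Its integral over $M$ can therefore be computed with either exhaustion, $(B'_R)$ or $(B_R)$. With Lemma \ref{leading} for $h'$, this gives $\omega_mL'\mu^{GB}_{g,h'}=\lim\Phi_R(\zeta')$.

Let $A$ be as in Lemma \ref{twomodels} and set $\alpha^k=\sum_{l\leq m}A_{kl}\theta^l$ for $k\leq m$. By Lemma \ref{stable}, the limit is unchanged if each $dx'_k$ is replaced by $\alpha^k$. As $\zeta$ is quadratic and $(A_{kl})\in O(m)$, we have $\sum_{k\leq m}\zeta_{\alpha^k}=\sum_{k\leq m}\zeta_{\theta^k}$. So the limit is $\omega_mL\,\mu^{GB}_{g,h}$, and $L'=L$.
\end{proof}

A flat product $\Rl^m\times\Sph^1$ is its own model, so its mass is zero for this model, and then for every model. Theorem \ref{thmGB} is proved.

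\subsection{The spin case.}

Let $(M,g)$ be as in Theorem \ref{thmD}. Near infinity, the Gram-Schmidt process turns $(\theta^a)$ into a $g$-orthonormal coframe $(e^a)$. Its coefficients are smooth functions of the $g(E_a,E_b)$, so
\begin{equation}\label{GS}
e^a-\theta^a=\OO(r^{-\tau}),\qquad\nabla e^a=\OO(r^{-\tau-1}).
\end{equation}
The dual frame $(e_a)$ is homotopic to $(E_a)$, so it lifts to the spin structure and trivializes $\Sigma M$ near infinity. Let $\psi_1,\dots,\psi_N$ be smooth spinors on $M$ which form a constant unitary basis in this trivialization. For any spinor $\psi$, define
$$
\zeta_\psi(X)=\operatorname{Re}\langle\nabla_X\psi+X\cdot D\psi,\psi\rangle .
$$
The Lichnerowicz formula reads
\begin{equation}\label{lichne}
-d^*\zeta_\psi=\abs{\nabla\psi}^2+\tfrac14\Scal\abs\psi^2-\abs{D\psi}^2 .
\end{equation}
Summing over the basis spares us a second asymptotic expansion.

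\begin{lem}\label{trace}
Near infinity, $\nabla\psi_i=\OO(r^{-\tau-1})$ and
$\frac4N\sum_{i=1}^N\zeta_{\psi_i}=\sum_{c=1}^{m+1}\zeta_{e^c}$.
\end{lem}

\begin{proof}
With $w_{bcd}=g(\nabla_{e_b}e_c,e_d)$, the spin connection \cite{LM} is given by $\nabla_{e_b}\psi_i=\frac14\sum_{c,d}w_{bcd}\,e_ce_d\cdot\psi_i$. This proves the first claim and shows that
$$
4\sum_i\zeta_{\psi_i}(e_a)=\sum_{b,c,d}w_{bcd}\operatorname{Re}\Tr\big((\delta_{ab}+e_ae_b)e_ce_d\big).
$$
The Clifford relations and the cyclicity of the trace give $\Tr(e_ce_d)=-N\delta_{cd}$ and
$\Tr(e_ae_be_ce_d)=N(\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. The right-hand side is therefore $N\sum_b(w_{bba}-w_{bab})$. On the other hand,
$$
\sum_c\zeta_{e^c}(e_a)=\sum_cw_{cca}+d^*e^a=\sum_b(w_{bba}-w_{bab}).
$$
\end{proof}

\begin{thm}
The limit $\mu^D_{g,h}$ exists, and
\begin{equation}\label{formulaD}
\omega_mL\,\mu^D_{g,h}=\frac4N\sum_{i=1}^N\ \inf_{\psi\in\psi_i+C_c^\infty}\int_M\Big(\abs{\nabla\psi}^2+\frac14\Scal\abs\psi^2\Big).
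\end{equation}
In particular it is nonnegative. If it vanishes, $(M,g)$ is a flat product $\Rl^m\times\Sph^1$.
\end{thm}

\begin{proof}
For $\psi\in\psi_i+C_c^\infty$, both $\nabla\psi$ and $D\psi$ are in $L^2$. Integrating (\ref{lichne}) and using monotone convergence, we find
$$
\lim_{R\to\infty}\Phi_R(\zeta_{\psi_i})+\norm{D\psi}_{L^2}^2=\int_M\Big(\abs{\nabla\psi}^2+\frac14\Scal\abs\psi^2\Big).
$$
By Lemma \ref{dense}, the infimum of $\norm{D\psi}_{L^2}$ is zero. By Lemmas \ref{trace}, \ref{stable} and \ref{leading}, together with (\ref{GS}), we have $\frac4N\sum_i\Phi_R(\zeta_{\psi_i})=\omega_mL\,\mu^D(R)+o(1)$. This proves (\ref{formulaD}).

If the mass vanishes, Lemma \ref{parallel} gives a parallel frame of $\Sigma M$. Clifford multiplication is a parallel injection of $TM$ into $\End\Sigma M$, so the holonomy of $TM$ is trivial, and Lemma \ref{volume} applies.
\end{proof}

\begin{prop}
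If $h'$ is another model for $(M,g)$, then $\mu^D_{g,h'}$ exists and equals $\mu^D_{g,h}$.
\end{prop}

\begin{proof}
Orthonormalize $(\theta'^a)$ into $(e'^a)$, which satisfies the analogue of (\ref{GS}), and extend $\zeta'=\sum_a\zeta_{e'^a}$ smoothly to $M$. By (\ref{bochner}), $-d^*\zeta'=\Scal+\OO(r^{-2\tau-2})$ is the sum of a nonnegative function and an integrable one. So the fluxes of $\zeta'$ through $\partial B'_R$ and through $\partial B_R$ have a common limit. The first limit is $\omega_mL'\mu^D_{g,h'}$, by Lemmas \ref{stable} and \ref{leading} for $h'$. In the second one, Lemmas \ref{twomodels} and \ref{stable} let us replace $e'^a$ by $\sum_bA_{ab}\theta^b$. Since $A$ is orthogonal, this limit is $\lim\sum_a\Phi_R(\zeta_{\theta^a})=\omega_mL\,\mu^D_{g,h}$, and $L'=L$.
\end{proof}

As before, a flat product then has zero mass for every model. Theorem \ref{thmD} is proved.

\section{Examples.}

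\subsection{Multi-Taub-NUT metrics.}

These Ricci flat metrics have $m=3$. Away from $n$ points they read
$$
g=V\,dx^2+V^{-1}\eta^2,\qquad V=1+\sum_{i=1}^n\frac{2a}{\abs{x-p_i}},\qquad d\eta=*_{\Rl^3}dV,
$$
with $a>0$. The coordinates $x_k$ are smooth harmonic functions on the whole manifold, so they realize the infima in (\ref{formulaGB}). Since $\abs{dx_k}^2=1/V$, we get $\zeta_{dx_k}=\frac12d(1/V)=na\,r^{-2}dr+\OO(r^{-3})$. Thus $Q_k=\omega_3L\,na$ and $\mu^{GB}=3na$, the value found in \cite{Min}.

\subsection{Metrics with negative mass.}

The Reissner-Nordstr\"om metrics on $\Rl^2\times\Sph^2$ are complete, scalar flat and asymptotic to $\Rl^3\times\Sph^1$, and some of them have $\mu^D<0$ (see \cite{Min}). The manifold is spin, so Lemma \ref{dense} holds on it. The one step of our proof that fails is the choice of the spinors $\psi_i$: the frame $(e_a)$ does not lift to the spin structure.

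\end{document}
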